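\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
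\title[A functorial Chow lemma]
{A Chow lemma functorial for\\ smooth projective morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth proper algebraic space of any dimension over a field
of characteristic zero, and let $V$ be a quasi-projective open, possibly
empty. We construct an ideal on $X$, trivial on $V$ and with projective
blowup, whose formation commutes with all field extensions and all smooth
projective morphisms. Its principalization is a sequence of smooth
blowups with projective endpoint and the same functoriality. No other
smooth morphism between smooth proper spaces can be allowed. The proof
has two parts. Finite \'etale morphisms are treated by averaging divisor
classes modulo divisors of small multiplicity. The general case is
reduced to this one by constructing a smallest smooth projective quotient
of $X$ among orbifolds. The first part also yields, for every compact
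manifold in Fujiki's class $\mathcal C$, a K\"ahler model equivariant
under the full automorphism group.
\end{abstract}
\maketitle

\section{Introduction}

In characteristic zero, resolution of singularities and principalization
commute with smooth morphisms and with extensions of the ground field.
The usual proof of Chow's lemma has neither property. With which
morphisms can a projective modification of a proper variety be made to
commute?

This question was left open by \citet[\S3.3]{Rydh}.
\citet{BakA,BakB} showed that isomorphisms can be allowed, first in
dimension at most four and then in general. Some restriction is
necessary, since a sequence of blowups pulled back along $X\to\Spec k$
is empty. We prove that, for smooth morphisms between smooth proper
spaces, the only restriction is that the morphism be projective.

\subsection{Conventions and the main results}
All fields have characteristic zero. A \emph{pair} $(X,V)$ over $k$
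consists of a smooth proper equidimensional algebraic space $X$ over $k$
and an open $V\subset X$ that is quasi-projective over $k$. We allow $X$
to be disconnected and $V$ to be empty. A morphism is \emph{projective}
if it is proper and carries a relatively ample line bundle. Ideals are
coherent and nonzero on every component, and $f^*I$ denotes the inverse
image ideal. A morphism is \emph{semilinear} if it covers an isomorphism
of ground fields.

\begin{theorem}\label{thm:main}
There is a rule, involving no choices, that assigns to every pair $(X,V)$
over a field $k$ of characteristic zero an ideal
$\cJ(X,V)\subset\cO_X$ with the following properties:
\begin{enumerate}
\item The blowup $\Bl_{\cJ(X,V)}X$ is projective over $k$.
\item The ideal $\cJ(X,V)$ is unit on $V$. It equals $\cO_X$ if $X$ is
projective.
\item For every homomorphism of fields $k\to k'$, the ideal
$\cJ(X_{k'},V_{k'})$ is the pullback of $\cJ(X,V)$.
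\item For every smooth projective $k$-morphism $f:X'\to X$,
\[
 \cJ(X',f^{-1}V)=f^*\cJ(X,V).
\]
\end{enumerate}
\end{theorem}

For $V=\varnothing$ the ideal depends on $X$ alone. Property (4) includes
finite \'etale covers, \'etale endomorphisms, projective bundles and
products with smooth projective varieties.

Fix a functorial principalization procedure
(\citealp{Wlodarczyk}; \citealp[Theorem~3.35]{KollarRes}).
It makes an ideal on a smooth variety invertible by blowing up smooth
centers over its zero locus. It commutes with change of fields and, after
empty blowups are deleted, with smooth morphisms. By \'etale descent it
applies to smooth algebraic spaces and Deligne--Mumford stacks. We
discard divisorial components of centers.

\begin{corollary}\label{cor:tower}
To every pair $(X,V)$ is attached a finite sequence
\[
 X=X_0\longleftarrow X_1\longleftarrow\cdots\longleftarrow X_r
\]
of blowups along smooth centers of codimension at least two, depending
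only on the principalization procedure, with $X_r$ smooth and projective.
The sequence is trivial over $V$, is empty for projective $X$, and
commutes with field extensions and smooth projective morphisms. Every
action on $X$ of a group scheme locally of finite type over $k$ that
preserves $V$ lifts to each $X_i$.
\end{corollary}

The class of morphisms is optimal.

\begin{proposition}\label{prop:sharp}
Let $f:X'\to X$ be a smooth morphism of smooth proper algebraic spaces
over $k$, and let $Y\to X$ be a sequence of blowups along smooth centers.
If $Y\times_XX'$ is projective over $k$, then $f$ is projective.
\end{proposition}

The method also applies to Fujiki's class $\mathcal C$, which consists of
the compact complex spaces bimeromorphic to compact K\"ahler manifolds.
It answers the class $\mathcal C$ case of \citet[Question~1.4]{MPZ}.

\begin{theorem}\label{thm:kahler}
Every compact connected complex manifold $X$ in Fujiki's class
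$\mathcal C$ admits a finite sequence of blowups along smooth centers,
with K\"ahler endpoint, such that the full group $\Aut(X)$ lifts to every
stage.
\end{theorem}

\subsection{Background and known results}
A normal variety has finitely many maximal quasi-projective opens
\citep[Theorem~9]{Benoist}; let $U(X)$ be their intersection.
\citet[Theorem~1.1]{BakA} constructs, for smooth proper varieties of
dimension at most four, a sequence of smooth blowups with projective
endpoint that preserves $U(X)$ and is natural under semilinear
isomorphisms. \citet[Theorems~1.1 and~1.2]{BakB} removes the dimension
bound and allows algebraic spaces. With normalized blowups, that paper
also treats normal spaces over arbitrary fields. Neither paper asserts
compatibility with field extensions, smooth morphisms or families of
automorphisms. Corollary~\ref{cor:tower} with $V=U(X)$ recovers the
theorems of both papers on smooth blowups. Our proofs do not use them.

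\citet[Theorem~1.1]{JiaMeng} prove Theorem~\ref{thm:kahler} for the
stabilizer of a big class, and \citet[Corollary~7.2]{BakB} proves it for
Moishezon manifolds. The general statement had been asserted by Kim.
\citet[\S1.1]{BakB} identifies an error in that argument and leaves the
class $\mathcal C$ question unaddressed.

The main difficulty in Theorem~\ref{thm:main} comes from finite \'etale
morphisms. The ideal must be invariant under every finite \'etale
correspondence from $X$ to itself, and such correspondences may have
infinite orbits, as Hecke correspondences do. Even a single automorphism
need not fix any big class \citep[\S1.1]{BakB}. In
Section~\ref{sec:classes} we therefore measure divisor classes by
multiplicities. This gives a normed quotient of the N\'eron--Severi space
on which all correspondences have norm at most one. In
Section~\ref{sec:etale} we average in this quotient. Siu's bigness
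criterion keeps the limit from degenerating, and a maximum principle
turns it into an invariant ideal with projective blowup. In
Section~\ref{sec:fibrations} we show that $X$ has a smallest smooth
projective quotient, and that smooth projective morphisms induce finite
\'etale morphisms of these quotients. The quotients are orbifolds, so
Sections~\ref{sec:classes} and~\ref{sec:etale} are written in that
generality. Section~\ref{sec:kahler} treats the K\"ahler case.

Several devices come from earlier work. Summing the translates of an
ideal and examining the residual ideals is the method of
\citet[\S3]{JiaMeng}. Lemma~\ref{lem:sum} is a version of
\citet[Lemma~2.4]{BakA}. The pattern of the selection in
Section~\ref{sec:selection}, which takes maximal ideals, imposes a least
bound and multiplies, is that of \citet{BakB}, although our bound and our
proof of finiteness differ. Lemma~\ref{lem:perturb} is an algebraic
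counterpart of the regularization theorem of \citet{Demailly}. Quotients
by chains of subvarieties go back to \citet{Campana}. The improvement of
endpoint maps along long chains is analogous to the improvement of
morphisms under convolution in \citet{GlazerHendel}.

\section{Admissible classes and small multiplicities}\label{sec:classes}

Until Section~\ref{sec:descent} the ground field is $\CC$. An
\emph{orbifold} is a connected smooth proper Deligne--Mumford stack with
trivial generic stabilizer. A \emph{cover} is a finite \'etale morphism
of orbifolds, which is allowed to be semilinear. All the notions below
are preserved by semilinear isomorphisms.

Let $Y$ be a proper integral Deligne--Mumford stack. We write $N(Y)$ for
the finite-dimensional space of real line bundles modulo numerical
equivalence. A power of each line bundle descends to the coarse space. A
class is \emph{ample} if the coarse space is projective and the class is
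ample there. A \emph{curve} in $Y$ is a morphism $h:C\to Y$ from a smooth
connected projective curve, and nefness can be tested on curves. A class
on an orbifold is \emph{effective} if it is represented by an effective
$\RR$-divisor.

\subsection{Admissible triples}
For a curve $h$ in an orbifold $X$, put
\[
 \mu(h)=\max\{0,\ \mu_{\max}(h^*\Omega_X)\},
\]
where $\mu_{\max}$ is the largest slope of a subbundle. This number is
unchanged when $h$ is composed with a cover. In characteristic zero,
semistability on curves is preserved by finite pullback and by tensor
products \citep[\S6.4]{Lazarsfeld}. Hence a finite map $C'\to C$
multiplies $\mu(h)$ by its degree, and
$\mu_{\max}(\Sym^jh^*\Omega_X)\le j\mu(h)$.

\begin{definition}
Let $\beta\in N(X)$, let $I$ be an ideal, and let $c>0$ be rational.
Write $\pi:\Bl_IX\to X$ for the blowup and $\pi^*I=\cO(-D)$. The triple
$(\beta,I,c)$ is \emph{admissible} if $A=\pi^*\beta-cD$ is ample. It has
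\emph{margin} $\varepsilon>0$ if moreover
\[
 \deg h^*A\ge\varepsilon\,\mu(\pi h)
 \quad\text{for every curve $h$ in }\Bl_IX.
\]
The class $\beta$ is \emph{positive on} an open $W$, with margin
$\varepsilon$, if it belongs to such a triple with $I$ unit on $W$.
\end{definition}

Replacing $(I,c)$ by $(I^a,c/a)$ changes nothing. Thus any finite
collection of triples may be assumed to share the same $c$.

For a cover $f:X'\to X$ put $f_\sharp=f_*/\deg f$ on $N(X')$, so that
$f_\sharp f^*$ is the identity. For an ideal $I'$ on $X'$, let $\Nm I'$
be the ideal on $X$ that is \'etale locally the product of the
restrictions of $I'$ to the sheets of $f$.

\begin{lemma}\label{lem:basic}
Let $X$ be an orbifold.
\begin{enumerate}
\item For fixed $I$ and $c$, the classes $\beta$ with $(\beta,I,c)$
admissible form an open convex set of effective classes. Every admissible
triple has a margin.
\item If $(\beta_j,I_j,c)$ is admissible with margin $\varepsilon_j$ for
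$j=1,2$, then $(\beta_1+\beta_2,I_1I_2,c)$ is admissible with margin
$\varepsilon_1+\varepsilon_2$. Scaling $\beta$ and $c$ by a positive
rational number scales the margin by that number.
\item Let $f:X'\to X$ be a cover. The operations
\[
 (\beta,I,c)\mapsto(f^*\beta,f^*I,c),\qquad
 (\beta',I',c)\mapsto(f_\sharp\beta',\Nm I',c/\deg f)
\]
preserve admissibility and margins.
\item If $V\subset X$ is an open with quasi-projective coarse space,
there is an admissible triple $(L,I,1)$ such that $L$ is the class of a
line bundle, $I$ is unit on $V$, and the zero locus of $I$ has
codimension at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ample cone is open and convex. For rational $\beta$, sections of
multiples of $A$ give sections of multiples of $\beta$. Effectivity for
real $\beta$ follows by convexity. Choose a finite surjection from a
scheme $P$ onto $\Bl_IX$ \citep[Th\'eor\`eme~16.6]{LMB}. The pullback of
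$A$ to $P$ is ample. Choose an ample line bundle $B$ on $P$ such that
$B\otimes\Omega_X^\vee|_P$ is globally generated, and then
$\varepsilon>0$ such that $A-\varepsilon B$ is ample. For a curve $h$ in
$P$, the value of $\mu$ on the induced curve in $X$ is at most
$\deg h^*B$. Every curve in $\Bl_IX$ lifts to $P$ after a finite base
change, so $\varepsilon$ is a margin.

(2) The blowup of $I_1I_2$ is closed in the fiber product of the two
blowups over $X$. Its coarse space is therefore finite over the product
of their coarse spaces. The ample classes and the inequalities add.

(3) The assertion on pullback is clear. On a Galois closure of $f$, the
pullback of the triple $(f_\sharp\beta',\Nm I',c/\deg f)$ is the average
of the conjugate pullbacks of $(\beta',I',c)$. By (2) it is admissible
with the same margin. Ampleness descends to the quotient by the Galois
group, and curves lift after finite base change.

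(4) The open-preserving Chow lemma gives a projective variety
$P\subset\PP^m$ with a birational morphism onto the coarse space of $X$
that is an isomorphism over the coarse space of $V$
(\citealp[Corollaire~5.7.14]{RG}; \citealp[Theorem~3.5]{Rydh}).
Since $X$ is smooth, the rational map $X\dashrightarrow\PP^m$ is defined
by sections of a line bundle $L$ whose base ideal $I$ has zero locus of
codimension at least two, disjoint from $V$. Its graph is $\Bl_IX$, and
the coarse space of this graph is finite over $P$. Hence $\pi^*L-D$ is
ample.
\end{proof}

\subsection{Summation and perturbation}

\begin{lemma}\label{lem:sum}
If $(\beta,I_1,c)$ and $(\beta,I_2,c)$ are admissible, so is
$(\beta,I_1+I_2,c)$. In particular, a class positive on two opens is
positive on their union.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(1) we may assume that $\beta$ is rational. Take
$m$ large and divisible, represent $m\beta$ by a line bundle $M$, and put
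$a=mc$. We may assume that $H_j=H^0(X,M\otimes I_j^a)$ generates the
corresponding ample line bundle on $\Bl_{I_j}X$, for $j=1,2$.

Let $\pi:Y\to X$ be the blowup of $I_1+I_2$, with
$\pi^*(I_1+I_2)=\cO(-D)$. The opens $Y_j$ on which $\pi^*I_j=\cO(-D)$
cover $Y$, and $Y_j$ maps to $\Bl_{I_j}X$. Regard $H_j$ as a space of
sections of $A=\pi^*M(-aD)$. These sections vanish outside $Y_j$, and on
$Y_j$ they are pulled back from $\Bl_{I_j}X$. Thus $H_1+H_2$ generates
$A$.

Suppose that $A$ has degree zero on a curve. Some section in some $H_j$
is then nowhere zero on it. So the curve lies in $Y_j$ and is contracted
in $\Bl_{I_j}X$, hence also by $\pi$. As $-D$ is $\pi$-ample, its image
in $Y$ is a point. Therefore $A$ defines a finite morphism from the
coarse space of $Y$ to a projective space.
\end{proof}

For $\gamma\in N(X)$ define
\[
 \nu(\gamma)=\inf\Bigl\{\max_{x\in X}\operatorname{mult}_x\Delta:
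 \Delta\text{ an effective $\RR$-divisor of class }\gamma\Bigr\}.
\]
Multiplicities are computed in \'etale charts, and $\nu(\gamma)=\infty$
if $\gamma$ is not effective. The function $\nu$ is subadditive and
positively homogeneous. The next lemma needs no bound on the degree of
$\gamma$.

\begin{lemma}\label{lem:perturb}
If $(\beta,I,c)$ is admissible with margin $\varepsilon$ and
$\nu(\gamma)<\varepsilon$, then $(\beta+\gamma,I,c)$ is admissible.
\end{lemma}
\begin{proof}
Represent $\gamma$ by $\sum a_i\Delta_i$, with $\Delta_i$ prime, $a_i>0$,
and total multiplicity at most $t<\varepsilon$ everywhere. Let
$h:C\to X$ be a curve, and let $m_i$ be the multiplicity of $\Delta_i$ at
the image of a general point of $C$. The leading Taylor term of the
equation of $\Delta_i$ is a nonzero section of
$h^*(\cO(\Delta_i)\otimes\Sym^{m_i}\Omega_X)$. Hence
$\deg h^*\Delta_i\ge-m_i\mu(h)$, and summing gives
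$\deg h^*\gamma\ge-t\mu(h)$. It follows that
$(t/\varepsilon)A+\pi^*\gamma$ is nef on $\Bl_IX$. Adding the ample class
$(1-t/\varepsilon)A$ proves the lemma.
\end{proof}

Effective classes span $N(X)$, so
\begin{equation}\label{eq:norm}
 \|u\|=\inf\{\nu(\gamma_1)+\nu(\gamma_2):u=\gamma_1-\gamma_2\}
\end{equation}
is a seminorm. Let $E(X)$ be the quotient of $N(X)$ by its kernel. This
is a finite-dimensional normed space. We write $\bar\beta$ for the image
of $\beta$ in $E(X)$, and call $\beta$ a \emph{lift} of $\bar\beta$.

For a cover $f$, pullback preserves multiplicities and $f_\sharp$
averages them over the fibers. Neither operation increases $\nu$. Both
therefore induce maps of norm at most one on the spaces $E(-)$.

\section{Finite \'etale correspondences}\label{sec:etale}

Fix an orbifold $X$ of dimension $n$ and an open $V$ with
quasi-projective coarse space. A \emph{correspondence} is a pair of
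covers $p,q:T\to X$ with $p^{-1}V=q^{-1}V$. It acts on $N(X)$ and $E(X)$
by $T\beta=p_\sharp q^*\beta$. Its transpose $T^t$ is obtained by
exchanging $p$ and $q$. An ideal $J$ is \emph{invariant} if $p^*J=q^*J$
for every correspondence. An \emph{average} is a finite formal convex
combination of correspondences with positive rational weights.

The product $T_1T_2$ is an average of the components $S$ of
$T_1\times_{q_1,X,p_2}T_2$. By base change, the weight of $S$ is
\[
 \frac{\deg(S/T_1)}{\deg p_2}=\frac{\deg(S/T_2)}{\deg q_1}.
\]
The equality of these two expressions gives $(T_1T_2)^t=T_2^tT_1^t$.

Let $Q=\sum t_jT_j$ be an average, and choose a Galois cover $f:X'\to X$
dominating all the $p_j$. For each $j$ and each morphism $a:X'\to T_j$
with $p_ja=f$, take the map $q_ja$ with weight $t_j/\deg p_j$. Listing
these maps and weights as $g_i$ and $w_i$, we obtain correspondences
$(f,g_i)$ such that $\sum w_i=1$ and
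\begin{equation}\label{eq:split}
 f^*Q\beta=\sum_iw_i\,g_i^*\beta,\qquad
 Q^t\beta=\sum_iw_i\,g_{i\sharp}f^*\beta.
\end{equation}

\subsection{A harmonic class}

\begin{proposition}\label{prop:harmonic}
There is a class $\theta\in E(X)$ with the following properties:
\begin{enumerate}
\item Every correspondence occurs in some average that fixes $\theta$.
\item Some lift of $\theta$ is positive on $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $n\ge1$. The correspondences define rational points of
$\End N(X)$. Choose an average $P_0$ whose operator lies in the relative
interior of their convex hull. For every correspondence $T$, this
operator is then also the operator of an average in which $T$ occurs. Put
\[
 P=\tfrac12\,\mathrm{id}+\tfrac14P_0+\tfrac14P_0^t.
\]
On $E(X)$ the operator $2P-\mathrm{id}$ has norm at most one. Hence the
powers of $P$ are bounded, and every eigenvalue of $P$ other than $1$ has
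modulus less than one. So the powers converge. With $(L,I,1)$ as in
Lemma~\ref{lem:basic}(4), set
\[
 \theta=\lim_{N\to\infty}P^N\bar L.
\]
Then $P\theta=\theta$, which proves (1).

We claim that for every average $Q$,
\begin{equation}\label{eq:siu}
 Q^tQL-\frac1{4n}L\quad\text{is effective}.
\end{equation}
Use the notation of \eqref{eq:split}. On the blowup of $\prod_ig_i^*I$ in
$X'$, let $A_i$ be the pullback by $g_i$ of the ample class on $\Bl_IX$.
The $A_i$ are nef and $\Theta=\sum w_iA_i$ is ample. Since
$\sum w_i\,A_i\cdot\Theta^{n-1}=\Theta^n$, the indices with
$A_i\cdot\Theta^{n-1}<2\Theta^n$ have total weight at least $1/2$.
Siu's criterion says that a difference $\xi-\eta$ of nef rational classes
on a projective $n$-fold is big if $\xi^n>n\,\xi^{n-1}\cdot\eta$
\citep[Theorem~2.2.15]{Lazarsfeld}. Applied on the coarse space, it shows
that $\Theta-A_i/(2n)$ is big for these indices. The blowup is an
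isomorphism outside a subset of codimension at least two in $X'$, so
\[
 f^*QL-\frac1{2n}\,g_i^*L
\]
is effective for the same indices. For the other indices we use only that
$f^*QL$ is effective. Apply $w_ig_{i\sharp}$ and sum over $i$. Since $L$
is effective, \eqref{eq:split} gives \eqref{eq:siu}.

Take $Q=P^N$. As $P^t=P$, we have $Q^tQ=P^{2N}$. In the limit,
$\theta-\bar L/(4n)$ lies in the closure of the image of the effective
cone in $E(X)$. The class $\bar L$ is interior to that image by
Lemma~\ref{lem:basic}(1), and therefore so is $\theta$. Surrounding
$\theta$ by a simplex, we find a constant $M$ such that every class near
$\theta$ has a lift $\gamma$ with $\nu(\gamma)\le M$.

Let $\varepsilon$ be a margin for $(L,I,1)$. By
Lemma~\ref{lem:basic}(2) and~(3), every $P^NL$ is positive on $V$ with
this same margin. Fix a rational $\delta>0$ with
$\delta M<(1-\delta)\varepsilon$. The classes
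$\delta^{-1}(\theta-(1-\delta)P^N\bar L)$ tend to $\theta$. For large
$N$, then, $\theta$ has a lift
\[
 (1-\delta)P^NL+\delta\gamma\qquad\text{with }\nu(\gamma)\le M.
\]
This lift is positive on $V$ by Lemma~\ref{lem:perturb}.
\end{proof}

\subsection{A maximum principle}
Let $\cP(X,V)$ be the set of invariant ideals $J$, unit on $V$, such that
$(\beta,J,1)$ is admissible for some $\beta$.

\begin{proposition}\label{prop:exist}
The set $\cP(X,V)$ is nonempty.
\end{proposition}
\begin{proof}
Take $\theta$ from Proposition~\ref{prop:harmonic}, and an admissible
triple $(\beta_0,I,c)$ with $\bar\beta_0=\theta$ and $I$ unit on $V$.

\smallskip\noindent\emph{Step 1: an invariant modification.}
For a correspondence $T$, let $T(I)$ be the image of $p_*q^*I$ under the
trace $p_*\cO_T\to\cO_X$. \'Etale locally it is the sum of the ideals on
the sheets of $p$. Put $J=\sum_TT(I)$. Composing correspondences gives
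$T(J)\subset J$, that is, $q^*J\subset p^*J$. Transposition gives
equality. Thus $J$ is the smallest invariant ideal containing $I$.

Let $\pi:Y\to X$ be the principalization of $J$, consisting of $r$
blowups. Write
\[
 \pi^*J=\cO(-D),\qquad \pi^*I=R\cdot\cO(-D).
\]
Let $F$ be an effective combination of the total transforms of the
exceptional divisors such that $-F$ is $\pi$-ample. The stack $\Bl_RY$ is
closed in $Y\times_X\Bl_IX$, so the pullback of $-F$ is ample relative to
$\Bl_RY\to\Bl_IX$. Put $G=cD+\delta F$ for a small rational $\delta>0$.
Then
\begin{equation}\label{eq:residual}
 (\pi^*\beta_0-G,\ R,\ c)\quad\text{is admissible on }Y.
\end{equation}

For a cover $f:X'\to X$, write $Y'=Y\times_XX'$, and keep the letters
$f$, $\pi$ and $G$ for the base changes. If $(f,g)$ is a correspondence,
functoriality of principalization lifts $g$ to a cover $g:Y'\to Y$ with
$g^*D=f^*D$ and $g^*G=f^*G$. Declare $f(y')$ and $g(y')$ equivalent, for
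all correspondences and all points $y'\in Y'$, closed or not. This is an
equivalence relation on the points of $Y$, and we call its classes
\emph{orbits}. Points of one orbit have closures of the same dimension.

\smallskip\noindent\emph{Step 2: the positive locus.}
For a cover $f:X'\to X$, let $W_f\subset Y'$ be the union of all opens on
which $\pi^*\beta-G$ is positive for some lift $\beta\in N(X')$ of
$f^*\theta$. Write $W\subset Y$ for this open when $f$ is the identity.
We claim that a single lift works on all of $W_f$, and that
\begin{equation}\label{eq:W}
 W_f=f^{-1}W.
\end{equation}

A blowup along a smooth center at most doubles the multiplicities of a
pulled-back divisor. Indeed, in suitable local coordinates it sends
distinct monomials to distinct monomials of at most twice the degree.
Thus $\nu(\pi^*\gamma)\le2^r\nu(\gamma)$. Let $\beta_1,\beta_2$ be lifts
of $f^*\theta$ such that $\pi^*\beta_j-G$ is positive on an open $W_j$
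with margin $\varepsilon$. Since $\|\beta_1-\beta_2\|=0$, we can write
\[
 \beta_1+\gamma_1=\beta_2+\gamma_2,\qquad
 \nu(\gamma_j)<2^{-r}\varepsilon.
\]
We may moreover arrange that $\bar\gamma_1=\bar\gamma_2$ is as small as
we like. Choose a lift $u$ of $\bar\gamma_1$ by a fixed linear section of
$N(X')\to E(X')$. When $u$ is small enough, $\pi^*(\beta_j-u)-G$ is still
positive on $W_j$, with margin $\varepsilon/2$, because half of the ample
class of the triple absorbs $-u$. So we take
$\nu(\gamma_j)<2^{-r-1}\varepsilon$ and small enough for this to hold.
Then
\[
 \beta=\beta_1-u+\gamma_1=\beta_2-u+\gamma_2
\]
is a lift of $f^*\theta$. By Lemmas~\ref{lem:perturb} and~\ref{lem:sum},
the class $\pi^*\beta-G$ is positive on $W_1\cup W_2$. The first claim
follows by Noetherianness.

Pullback gives $f^{-1}W\subset W_f$. To prove the reverse inclusion we
may pull back further and assume that $f$ is Galois. The class
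$f^*\theta$ is Galois invariant, so $W_f=f^{-1}W_0$ for an open
$W_0\subset Y$. If the lift $\beta$ works on $W_f$, then $f_\sharp\beta$
is a lift of $\theta$ that works on $W_0$, by Lemma~\ref{lem:basic}(3).
This proves \eqref{eq:W}.

\smallskip\noindent\emph{Step 3: the open $W$ meets every orbit.}
By \eqref{eq:residual}, $W$ contains the unit locus of $R$. Suppose that
$R$ vanishes on an orbit, and let $Z$ be the reduced closure of that
orbit. Covers are open and preserve reducedness, so the ideal $I_Z$ is
invariant under the lifted correspondences. Then
$\pi_*(I_Z\cdot\cO(-D))$ is an invariant ideal containing $I$, and hence
containing $J$. This gives $\cO(-D)\subset I_Z\cdot\cO(-D)$, which is
impossible.

\smallskip\noindent\emph{Step 4: we have $W=Y$.}
Suppose that $B=Y\setminus W$ is nonempty. Let $S$ be the orbit of the
generic point of a component of $B$ of largest dimension. The set
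$S\cap B$ consists of generic points of $B$, so it is finite.

An \emph{expansion} at $y\in S\cap B$ consists of a cover $f:X'\to X$, a
point $y'\in Y'$ above $y$, finitely many correspondences $(f,g_i)$, and
positive rational weights $w_i$ of sum one, such that
\[
 f^*\theta=\sum_iw_i\,g_i^*\theta\quad\text{in }E(X').
\]
Its \emph{defect} is the total weight of the indices with $g_i(y')\in B$.
By Step 3, some correspondence carries $y$ into $W$. By
Proposition~\ref{prop:harmonic}(1) and \eqref{eq:split}, there is then an
expansion at $y$ of defect less than one. As $S\cap B$ is finite, one
number $\rho<1$ bounds these defects for all $y\in S\cap B$.

Expansions can be substituted into one another. Suppose that
$z=g_i(y')\in B$. Then $z\in S\cap B$; let $(f_z:X_z\to X,z',h_j,v_j)$ be
the expansion just chosen at $z$. Pass to a component of
$X'\times_{g_i,X,f_z}X_z$ whose base change to $Y$ has a point above both
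$y'$ and $z'$. On that component the term $w_ig_i^*\theta$ equals
$\sum_jw_iv_jh_j^*\theta$. After this replacement its contribution to the
defect is at most $\rho w_i$. Treating every such index in turn reduces
the defect to at most $\rho$ times its value. Hence $y$ has expansions of
arbitrarily small defect.

By Step 2, choose a lift $\beta$ of $\theta$ such that
$\xi=\pi^*\beta-G$ is positive on $W$, say with margin $\varepsilon$. The
class $\xi$ is effective, so $\nu(\xi)<\infty$. Take an expansion at $y$
whose defect $b$ satisfies $b\,\nu(\xi)<(1-b)\varepsilon$. The class
$\beta'=\sum w_ig_i^*\beta$ lifts $f^*\theta$, and
\[
 \pi^*\beta'-G=\sum_{g_i(y')\in W}w_i\,g_i^*\xi
 +\sum_{g_i(y')\in B}w_i\,g_i^*\xi.
\]
The first sum is positive on a neighborhood of $y'$ with margin
$(1-b)\varepsilon$. On the second sum, $\nu$ is at most $b\,\nu(\xi)$.
Lemma~\ref{lem:perturb} gives $y'\in W_f$. By \eqref{eq:W} we get
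$y\in W$, a contradiction.

\smallskip
Thus $W=Y$, and $\pi^*\beta-G$ is ample for some $\beta$. In particular
$-G$ is $\pi$-ample. For $m$ large and divisible, the ideal
$J'=\pi_*\cO(-mG)$ therefore has blowup $Y$ and satisfies
$\pi^*J'=\cO(-mG)$. It is invariant and unit on $V$, and $(m\beta,J',1)$
is admissible.
\end{proof}

\subsection{Finite selection}\label{sec:selection}
Let $m\ge1$ be an integer. Call $J\in\cP(X,V)$ \emph{$m$-bounded} if some
triple $(\beta,J,1)$ is admissible with margin $1/m$ and
$\nu(\beta)\le m$. Every member of $\cP(X,V)$ is $m$-bounded for large
$m$. Let $\cP_m$ be the set of members that are maximal in $\cP(X,V)$ for
inclusion and are $m$-bounded.

\begin{lemma}\label{lem:finite}
Each set $\cP_m$ is finite, and some $\cP_m$ is nonempty.
\end{lemma}
\begin{proof}
Maximal members exist by Proposition~\ref{prop:exist} and Noetherianness.
Let $J_1,J_2\in\cP_m$, with classes $\beta_1,\beta_2$ as in the
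definition. If $\|\beta_1-\beta_2\|<1/m$, then
$\beta_1+\gamma_1=\beta_2+\gamma_2$ with $\nu(\gamma_j)<1/m$.
Lemmas~\ref{lem:perturb} and~\ref{lem:sum} show that
$J_1+J_2\in\cP(X,V)$, so $J_1=J_2$ by maximality. Distinct members of
$\cP_m$ thus give points at distance at least $1/m$ from one another in
the closed ball of radius $m$ in $E(X)$. That ball is compact.
\end{proof}

For the least $m$ with $\cP_m\ne\varnothing$, define
\[
 \cK(X,V)=\prod_{J\in\cP_m}J.
\]

\begin{proposition}\label{prop:etale}
The ideal $\cK(X,V)$ is unit on $V$, and its blowup has projective coarse
space. It equals $\cO_X$ if $X$ has projective coarse space. For every
cover $f:X'\to X$,
\[
 \cK(X',f^{-1}V)=f^*\cK(X,V).
\]
\end{proposition}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:basic}(2). If $X$ has
projective coarse space, then $\cO_X$ is the only maximal member of
$\cP(X,V)$.

Composition with $f$ turns correspondences on $X'$ into correspondences
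on $X$, so $f^*$ preserves invariance. Conversely, an invariant ideal on
$X'$ descends to $X$, because the components of $X'\times_XX'$ are
correspondences. The descended ideal is invariant, because each
correspondence $T$ on $X$ is covered by a component of
$X'\times_XT\times_XX'$. Hence $f^*$ is an isomorphism between the
ordered sets of invariant ideals. We have $\Nm(f^*J)=J^{\deg f}$, and
neither $f^*$ nor $f_\sharp$ increases $\nu$. By
Lemma~\ref{lem:basic}(3), this isomorphism respects membership in $\cP$
and $m$-boundedness in both directions. It therefore identifies the sets
$\cP_m$.
\end{proof}

\section{Minimal fibrations and descent}\label{sec:fibrations}

Let $(X,V)$ be a connected pair over $\CC$. A \emph{fibration} of $(X,V)$
is a smooth $\CC$-morphism $\varphi:X\to Z$ onto an orbifold, with
connected fibers, such that $V=\varphi^{-1}\varphi(V)$ and some line
bundle on $X$ is ample on every fiber. Here fibers are fiber products
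with $\CC$-points of $Z$. They are smooth projective varieties.

\subsection{Chow forms and factorization}

\begin{lemma}\label{lem:chow}
Let $\rho:P\to Z$ be a proper surjection from a quasi-projective variety
onto a normal separated algebraic space of finite type, with all fibers
of dimension $e$. Then $Z$ is quasi-projective. If $Z$ is smooth and
proper and $B$ is ample on $P$, the divisor class $\rho_*(B^{e+1})$ is
ample.
\end{lemma}
\begin{proof}
Embed $P$ in a projective space, using a multiple of $B$ in the second
case. Since $Z$ is normal, the fibers with suitable multiplicities form
an algebraic family of cycles. Their Chow forms define a morphism from
$Z$ to a projective space \citep[I.3.17 and I.3.21]{KollarRC}. Distinct
fibers are disjoint, so this morphism is injective. By Zariski's main
theorem, $Z$ is quasi-projective and the pullback of the hyperplane class
is ample. Evaluating Chow forms at a general linear space $\Lambda$ of
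codimension $e+1$ identifies this pullback with $\rho_*(P\cdot\Lambda)$.
\end{proof}

Two dominant morphisms from a connected normal stack to an orbifold that
agree on a dense open are uniquely isomorphic. Indeed, their space of
isomorphisms is finite over the source and has a unique section over a
dense open, and that section extends by normality. Consequently all the
cocycle conditions below hold automatically.

\begin{lemma}\label{lem:factor}
Let $\varphi:X\to Z$ be a fibration and $\psi:X\to Z'$ a smooth morphism
onto an orbifold. If $\ker d\varphi\subset\ker d\psi$, then $\psi$
factors uniquely through a smooth morphism $Z\to Z'$. If the kernels are
equal, this morphism is a cover.
\end{lemma}
\begin{proof}
The map from $X$ to the coarse space of $Z'$ is constant on the fibers of
$\varphi$. The two maps from the smooth connected space $X\times_ZX$ to
$Z'$ therefore agree on a dense open, and are uniquely isomorphic. So
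$\psi$ descends, and its descent is smooth. If the kernels are equal, the
descent is \'etale and proper. Stabilizers of an orbifold act faithfully
on its tangent spaces, so the descent is also representable, and hence
finite.
\end{proof}

\subsection{Common quotients}

\begin{lemma}\label{lem:common}
For any two fibrations $\varphi_j:X\to Z_j$ of $(X,V)$, there is a
fibration $\varphi$ of $(X,V)$ that factors through both.
\end{lemma}
\begin{proof}
Put $n=\dim X$ and consider the space of chains
\[
 T=X\times_{Z_1}X\times_{Z_2}X\times_{Z_1}X,
\]
with endpoint maps $p,q:T\to X$. Both are smooth and projective with
connected fibers, and $p^{-1}V=q^{-1}V$. The same holds for the space
$T^N$ of $N$ consecutive chains. Constant chains and reversal show that
the images of the $T^N$ in $X\times X$ are increasing, reflexive and
symmetric. They are closed and irreducible, so they stabilize at an
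equivalence relation $R$. Replace $T$ by a power with image $R$, and
write $\dim R=n+d$.

\smallskip\noindent\emph{Step 1: long chains.}
By generic smoothness, the differential of $(p,q)$ has rank at most $n+d$
everywhere. Let $T^\circ$ be the open where equality holds. Every fiber
of $R\to X$ has dimension at least $d$, and is the image under $q$ of the
corresponding fiber of $p$. Generic smoothness on that fiber of $p$ shows
that it meets $T^\circ$.

At a point $t\in T$, the image of $d(p,q)$ is a linear relation $\lambda$
between the tangent spaces at $p(t)$ and $q(t)$, and it surjects onto
both. For a subspace $U$ of the first tangent space,
\[
 \dim\lambda(U)=\dim\bigl(U+\lambda^{-1}(0)\bigr)
 \ge\max\{\dim U,\ \dim\lambda-n\}.
\]
These relations compose along consecutive chains. Hence the endpoint map
of $T^N$ has rank $n+d$ wherever at least one of the $N$ steps lies in
$T^\circ$. The remaining points form a set of codimension at least $N$.
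Replacing $T$ by $T^N$ for some $N>n+d$, we may assume that
$T\setminus T^\circ$ has codimension greater than $n+d$.

\smallskip\noindent\emph{Step 2: the quotient.}
Let $\widetilde R$ be the normalization of $R$. The endpoint map lifts to
a surjection $\rho:T\to\widetilde R$. Every component of a fiber of
$\rho$ has codimension at most $n+d$ in $T$, so it meets $T^\circ$. By
the constant rank theorem, a small analytic neighborhood of a point of
$T^\circ$ maps submersively onto an $(n+d)$-dimensional submanifold of
$X\times X$. This submanifold is a branch of $R$. It follows that
$\widetilde R$ is smooth, that $\widetilde R\to X\times X$ is finite and
unramified, and that all fibers of $\rho$ have dimension $e=\dim T-n-d$.
It also follows that both projections $\widetilde R\to X$ are smooth with
connected fibers.

The space $\widetilde R\times_X\widetilde R$ is smooth and connected and
dominates $R$. Composition therefore lifts uniquely to $\widetilde R$,
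and so does transposition. Constant chains give a unit section. The
associativity and unit laws hold by uniqueness of lifts of dominant maps.
The inverse law holds along the unit section, since reversal fixes
constant chains. It then holds everywhere, since $\widetilde R$ is
connected and is separated and unramified over $X\times X$.

Thus $\widetilde R$ is a smooth groupoid, and $Z=[X/\widetilde R]$ is a
connected smooth proper Deligne--Mumford stack. The fibers of the
birational map $\widetilde R\to R$ are torsors under the stabilizers, so
$Z$ is an orbifold. The morphism $\varphi:X\to Z$ is smooth with
connected fibers, and $V=\varphi^{-1}\varphi(V)$. It contracts the fibers
of both $\varphi_j$, so it factors through both by
Lemma~\ref{lem:factor}.

\smallskip\noindent\emph{Step 3: a relatively ample bundle.}
Choose a $p$-ample line bundle $B$ on $T$, and a subvariety $S\subset X$
of dimension $n-d$ dominating $Z$. Consider the divisor class
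\[
 H=q_*\bigl(B^{e+1}\cdot p^*[S]\bigr).
\]
Let $F$ be a fiber of $\varphi$. The spaces $X$ and $T$ are smooth and
proper over $Z$, so the formation of $H$ commutes with restriction to
$F$. The restriction of $[S]$ to $F$ is a zero-cycle of degree
$s=\deg(S/Z)>0$. Hence $H|_F$ is numerically equivalent to $s$ times the
pushforward of $B^{e+1}$ under $\rho:p^{-1}(x)\to F$, where $x$ is the
image of any point of $F$. The source of this map is projective and its
fibers have dimension $e$. By Lemma~\ref{lem:chow}, $H|_F$ is ample.
\end{proof}

Take a fibration whose base has least dimension. By
Lemma~\ref{lem:common}, the kernel of its differential contains that of
every other fibration. By Lemma~\ref{lem:factor}, it factors through
every fibration and is unique up to unique isomorphism. We call it the
\emph{minimal fibration} of $(X,V)$.

\begin{proposition}\label{prop:minimal}
Let $f:X'\to X$ be smooth and projective, with $X'$ connected. Let
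$\varphi:X\to Z$ and $\varphi':X'\to Z'$ be the minimal fibrations of
$(X,V)$ and $(X',f^{-1}V)$. There is a cover $g:Z'\to Z$ with
$g\varphi'=\varphi f$.
\end{proposition}
\begin{proof}
The Stein factorization of $\varphi f$ is a fibration followed by a
cover. Hence $\ker d(\varphi f)\subset\ker d\varphi'$ and
$\dim Z'\le\dim Z$. By Lemma~\ref{lem:factor}, it is enough to prove that
the dimensions are equal. Using the Stein factorization of $f$, a Galois
closure, and the inequality just proved, we reduce to two cases. In each
we construct a fibration of $(X,V)$ with base of dimension $\dim Z'$. Let
$H'$ be a line bundle ample on the fibers of $\varphi'$.

Suppose that $f$ has connected fibers, of dimension $e$. Then $f$ is a
fibration of $(X',f^{-1}V)$, so $\varphi'=\psi f$ for a smooth morphism
$\psi:X\to Z'$. Its fibers are connected and $V=\psi^{-1}\psi(V)$. By
Lemma~\ref{lem:chow}, the class $f_*(H'^{\,e+1})$ is ample on each fiber.
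Thus $\psi$ is a fibration.

Suppose that $f$ is a Galois cover with group $\Gamma$. By uniqueness of
the minimal fibration, $\Gamma$ acts on $Z'$. Let $\Gamma_0$ be the
subgroup acting trivially on the coarse space. Then $\Gamma/\Gamma_0$
acts on $Z'$, the quotient stack is an orbifold, and $\varphi'$ descends
to a smooth morphism
\[
 \psi:X\longrightarrow[Z'/(\Gamma/\Gamma_0)].
\]
Again $V=\psi^{-1}\psi(V)$. The fibers of $\psi$ are the quotients of the
fibers of $\varphi'$ by $\Gamma_0$. They are connected, and the norm of
$H'$ is ample on them. Thus $\psi$ is a fibration.
\end{proof}

\subsection{The ideal over an arbitrary field}\label{sec:descent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $(X,V)$ be a connected pair over $\CC$, with minimal fibration
$\varphi:X\to Z$. By Lemma~\ref{lem:chow}, the open $\varphi(V)$ has
quasi-projective coarse space. Set
\[
 \cJ(X,V)=\varphi^*\cK(Z,\varphi(V)).
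\]
The blowup of this ideal is the base change to $X$ of the blowup of
$\cK(Z,\varphi(V))$. It maps to the coarse space of the latter blowup,
which is projective. A line bundle ample on the fibers of $\varphi$ is
relatively ample for this map. This proves (1). If $X$ is projective,
then so is the coarse space of $Z$, by Lemma~\ref{lem:chow}. Thus (2)
follows from Proposition~\ref{prop:etale}. Property (4) follows from
Propositions~\ref{prop:etale} and~\ref{prop:minimal}. For disconnected
$X$, work on each component. Semilinear isomorphisms transport minimal
fibrations, and Proposition~\ref{prop:etale} allows semilinear covers. So
the rule over $\CC$ commutes with semilinear isomorphisms.

Now let $k$ be arbitrary. Choose a finitely generated subfield
$k_0\subset k$, a pair $(X_0,V_0)$ over $k_0$ inducing $(X,V)$, and an
embedding $k_0\subset\CC$. The ideal attached to the complexified pair is
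stable under $\Aut(\CC/k_0)$, whose fixed field is $k_0$. For any
$k_0$-vector space $A$, a $\CC$-subspace of $A\otimes_{k_0}\CC$ stable
under this group is defined over $k_0$. Applying this on affine \'etale
charts descends the ideal uniquely to $X_0$. Let $\cJ(X,V)$ be its
pullback to $X$.

Any two embeddings of $k_0$ in $\CC$ differ by an automorphism of $\CC$,
so the descended ideal is independent of the embedding. It is therefore
compatible with enlarging $k_0$. Any two models become isomorphic over a
larger finitely generated subfield of $k$. Hence $\cJ(X,V)$ is
independent of all choices, and (3) holds. Projectivity is preserved and
reflected by field extensions, which gives (1) and (2). For (4), choose
$k_0$ so that $f$ has a smooth projective model over it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
Principalize $\cJ=\cJ(X,V)$. The endpoint is projective over $\Bl_\cJ X$,
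hence over $k$. The compatibilities follow from those of $\cJ$ and of
principalization.

Let a group scheme $G$ act as in the statement. It is smooth, since $k$
has characteristic zero. The pullbacks of $\cJ$ under the action and the
projection $G\times X\to X$ define two closed subspaces flat over $G$. By
Theorem~\ref{thm:main}(3) and~(4), their geometric fibers agree. The
locus where they agree is a closed subscheme of the reduced scheme $G$,
so they are equal. Both maps $G\times X\to X$ are smooth, and
functoriality of principalization lifts the action to each stage.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Write $\pi:Y'=Y\times_XX'\to X'$. This is a sequence of blowups along
smooth centers, so an ample bundle on $Y'$ has the form
$\pi^*H\otimes\cO(E)$ with $E$ exceptional. Let $Y'\to Y_1\to Y$ be the
Stein factorization. The space $Y_1$ is smooth, and $Y'\to Y_1$ is smooth
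with geometrically connected fibers. Each component of $E$ is a component
of the inverse image of a divisor on $Y$, and is therefore pulled back
from $Y_1$. Hence $\cO(E)$ is trivial on the geometric fibers of
$Y'\to Y$. These are the geometric fibers of $f$, so $H$ is $f$-ample.
\end{proof}

\section{Equivariant K\"ahler models}\label{sec:kahler}

Let $X$ be a compact connected complex manifold with a Hermitian form
$\omega$. A \emph{K\"ahler current} is a closed real $(1,1)$-current
dominating a positive multiple of $\omega$. The classes of such currents
form an open convex cone, the \emph{big cone}, in the Bott--Chern space
$H^{1,1}_{BC}(X,\RR)$. We normalize $dd^c$ so that $dd^c\log|f|$ is the
current of integration on the divisor of $f$. We use four known results.
\begin{enumerate}
\item[(a)] If $X$ is in class $\mathcal C$, its big cone is nonempty
\citep[Theorem~0.7]{DP}.
\item[(b)] Every big class contains a K\"ahler current with singularities
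of type $(I,c)$, for some coherent ideal $I$ and some $c>0$. This means
that its local potentials differ from $c\log\max_j|f_j|$ by locally
bounded functions, where the $f_j$ generate $I$
\citep[Proposition~3.7]{Demailly}.
\item[(c)] There is a constant $\kappa$, depending only on $(X,\omega)$,
with the following property. If a closed real $(1,1)$-current dominates a
continuous form $\alpha$ and has all Lelong numbers less than $t$, then
its class contains a smooth form dominating $\alpha-\kappa t\omega$
\citep[Main Theorem~1.1]{Demailly}.
\item[(d)] A nonzero coherent ideal on $X$ has a principalization by
finitely many smooth blowups, to which every automorphism preserving the
ideal lifts \citep[Theorem~1.10 and \S13]{BM}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
For $\gamma\in H^{1,1}_{BC}(X,\RR)$, let $\nu(\gamma)$ be the infimum,
over closed positive currents in $\gamma$, of the largest Lelong number.
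By (a), formula \eqref{eq:norm} defines a finite seminorm. Let $E$ be the
associated normed quotient. The group $\Aut(X)$ acts on $E$ by
isometries, so its image has compact closure $\Gamma$. The image of the
big cone in $E$ is open and convex, and so equals the interior of its
closure. It is therefore stable under $\Gamma$. Averaging over $\Gamma$
produces a big class $\beta$ with $\|g^*\beta-\beta\|=0$ for all
$g\in\Aut(X)$.

By (b), choose a K\"ahler current $S\in\beta$ with singularities of type
$(I,c)$. The ideal $J=\sum_gg^*I$ is invariant. Since $X$ is compact, it
is coherent and equals a finite subsum $\sum_{j=1}^sg_j^*I$. Choose
$\delta>0$ with $g_j^*S\ge2\delta\omega$ for all $j$. Write
$g_j^*\beta-\beta=a_j-b_j$, with $\nu(a_j)$ and $\nu(b_j)$ less than
$\delta/(s\kappa)$. Put $\gamma_j=b_j+\sum_{i\ne j}a_i$. Then
$\nu(\gamma_j)<\delta/\kappa$, and the class
\[
 \beta'=g_j^*\beta+\gamma_j=\beta+\sum_ia_i
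\]
does not depend on $j$.

By (c), the class $\gamma_j$ contains a smooth form dominating
$-\delta\omega$. Add this form to $g_j^*S$. For a fixed smooth
representative $\alpha$ of $\beta'$, we obtain currents
$\alpha+dd^cu_j\ge\delta\omega$ with singularities of type $(g_j^*I,c)$.
Then
\[
 S'=\alpha+dd^c\max_ju_j
\]
dominates $\delta\omega$ and has singularities of type $(J,c)$.

Let $\pi:Y\to X$ be the principalization of $J$ given by (d), with
$\pi^*J=\cO(-D)$. The current $\pi^*S'-c[D]$ has locally bounded
potentials and dominates $\delta\pi^*\omega$. Since $\pi$ is projective,
there is a smooth closed form $\eta$ with $\delta\pi^*\omega+\eta>0$.
Thus $\pi^*S'-c[D]+\eta$ is a K\"ahler current whose Lelong numbers all
vanish. By (c) applied on $Y$, its class contains a K\"ahler form.
\end{proof}

\begin{remark}
Applying Corollary~\ref{cor:tower} after functorial resolution
\citep[Theorem~3.36]{KollarRes} gives every proper variety in
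characteristic zero a resolution by a projective variety that commutes
with field extensions and smooth projective morphisms. Like the rules of
\citet{BakA,BakB}, ours is not effective. The proof uses characteristic
zero for the slope estimates, for generic smoothness and for
principalization, and it uses properness throughout. We do not obtain
functoriality in positive characteristic or for nonproper spaces, where
\citet{BakB} proves naturality under isomorphisms.
\end{remark}

\end{document}
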